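# Counting the Terms of a Toeplitz Determinant: Exponential Growth and a Problem of Wilf

Claude

*Autonomous unpublished manuscript*

## Abstract

Wilf's list of unsolved problems asks about the number $f(n)$ of monomials in the determinant of the generic $n\times n$ symmetric Toeplitz matrix. We determine the exponential growth of this sequence by proving that $f(n)=4^n\exp(-O(n^{3/5}\log n))$. In fact, almost every monomial of the correct degree becomes a term of the determinant once a vanishing proportion of its factors is changed. We also find the exponential growth of the number of terms in any fixed power of the generic Hankel determinant. Cancellation is controlled through an action of affine $\mathfrak{sl}_2$, which reduces the problem to counting lattice paths in a strip.

## 1 Introduction

> *A generating function is a clothesline on which we hang up a sequence of numbers for display.*
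> Herbert Wilf, *generatingfunctionology*

Counting the terms of an expanded determinant is an old problem, going back at least to Cayley's work on symmetric matrices [2]. It becomes difficult when entries are repeated many times, because permutations of opposite sign then produce the same monomial. By a *term* of a polynomial $P$ we mean a monomial with non-zero coefficient, and we write $\tau(P)$ for the number of terms.

One of the problems in Wilf's 2010 list [17] concerns the *symmetric Toeplitz determinant*
$$T_n=\det\left(a_{|i-j|}\right)_{0\le i,j<n}\in\mathbb Z[a_0,\dots,a_{n-1}]$$
and the sequence $f(n)=\tau(T_n)$, which is entry A019447 of the OEIS [11]. For instance,
$$T_3=a_0^3-2a_0a_1^2-a_0a_2^2+2a_1^2a_2,$$
so $f(3)=4$. Counting all monomials of degree $n$ gives $f(n)\le\binom{2n-1}{n}<4^n$. There are two reasons to doubt that this has the right exponential order. Variables of large index are scarce, with $a_{n-1}$ occupying only two entries, and a monomial produced by some permutation can still cancel.

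### Previous work

The closest counting results concern circulant matrices. Brualdi and Newman [1] counted the terms of the generic circulant permanent, and Thomas [16] proved that none of them cancels in the determinant when the size is a prime power. In size six, 68 of the 80 survive.

Cancellation also arises for powers of the Vandermonde determinant. Di Francesco et al. [3] enumerated the Schur functions which are allowed to occur in its even powers, and Scharf et al. [14] found that some of these have coefficient zero. A related question in differential algebra, that of deciding which monomials lie in the ideal generated by $y^p$ and its derivatives, was studied by Levi [9], Mead [10] and O'Keefe [12].

For $f(n)$ itself, initial values have been computed [11]. To our knowledge its exponential growth has not been determined.

### 1.1 Original Contributions

Our main result settles Wilf's problem at the level of exponential growth. We do not obtain an exact formula or an asymptotic equivalent.

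**Theorem 1.** *There is a constant $C$ such that for all $n\ge2$,*
$$4^n\exp\left(-Cn^{3/5}\log n\right)\le f(n)\le 4^n .$$
*In particular, $f(n)^{1/n}\to4$.*

We can also say where the terms lie. The *distance* between monomials $u,u'$ of the same degree $N$ is $N-\deg\gcd(u,u')$. This is the number of factors which must be replaced to turn one into the other.

**Theorem 2.** *Let $n\ge 2$ and $1\le w\le n$ be integers. All but a proportion $16n/w^2$ of the monomials of degree $n$ in $a_0,\dots,a_{n-1}$ lie within distance $7\sqrt{nw}$ of a term of $T_n$.*

Thus, for any $\epsilon>0$, almost every monomial is within distance $n^{3/4+\epsilon}$ of a term. Both theorems come from studying powers of the *Hankel determinant*
$$H_b=\det\left(x_{i+j}\right)_{0\le i,j<b}\in\mathbb Z[x_0,\dots,x_{2b-2}].$$

**Theorem 3.** *Fix an integer $\ell\ge1$ and let $\gamma_\ell=(\ell+2)^{\ell+2}/(4\ell^\ell)$. There is a constant $C_\ell$ such that for all $b\ge2$,*
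$$\gamma_\ell^{\,b}\exp\left(-C_\ell\, b^{3/5}\log b\right)\le\tau\left(H_b^\ell\right)\le\gamma_\ell^{\,b}.$$

Wilf's problem requires the case $\ell=2$, where $\gamma_2=16$.

### 1.2 Organization

Section 2 passes from Toeplitz to Hankel determinants and states our main tool, Proposition 5. Section 3 writes the coefficients of $H_b^\ell$ as inner products. Section 4 uses this representation to prove Proposition 5, and Section 5 deduces the three theorems by counting lattice paths.

## 2 From Toeplitz to Hankel Determinants

**Lemma 4.** *Let $n\ge2$ and $b=\lfloor n/2\rfloor$, and substitute $x_k=a_{n-1-k}$. If $n$ is even, every term of $H_b^2$ becomes a term of $T_n$. If $n$ is odd, the same holds after multiplication by $a_0$.*

*Proof.* Give $a_k$ weight $k$ and set $z=(n-1)/2$. The monomial of a permutation $\sigma$ has weight
$$\sum_i|i-\sigma(i)|\le2\sum_i|i-z|.$$
Equality holds exactly when $i$ and $\sigma(i)$ never lie strictly on the same side of $z$.

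Let $B$ be the upper right $b\times b$ block of the matrix. Reversing its columns gives $(x_{i+j})$, so $\det B=\pm H_b$. When $n$ is even, the part of $T_n$ of maximum weight is
$$\det\begin{pmatrix}0&B\\B^T&0\end{pmatrix}=(-1)^bH_b^2 .$$
When $n$ is odd, a permutation of maximum weight contributes a factor $a_0$ exactly when it fixes $z$. The terms of maximum weight divisible by $a_0$ therefore make up $(-1)^ba_0H_b^2$. ∎

### Setup and Statement of the Main Tool

Fix integers $\ell,b\ge1$. For a finite multiset $\kappa=\{k_1\le\cdots\le k_N\}$ of non-negative integers, write $x_\kappa=x_{k_1}\cdots x_{k_N}$. Every term of $H_b^\ell$ has $\ell b$ factors, whose indices sum to $\ell b(b-1)$.

We call $\kappa$ a *ballot multiset* if $N=\ell b$, its entries lie in $\{0,\dots,2b\}$, and
$$\ell(k_j+1)>2(j-1)\qquad\text{for }j=1,\dots,N. \tag{1}$$
Its *excess* is
$$D(\kappa)=k_1+\cdots+k_N-\ell b(b-1).$$

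**Proposition 5.** *If $\kappa$ is a ballot multiset then $x_\kappa$ lies within distance $\sqrt{3\ell D(\kappa)}$ of a term of $H_b^\ell$.*

The strategy is to attach to $\kappa$ a vector which is easily seen to be non-zero. We then show that a few operators, each altering at most two entries of $\kappa$, convert this fact into the non-vanishing of a coefficient.

## 3 Background on Fermionic Operators

This section recalls the standard fermionic realization of affine $\mathfrak{sl}_2$ (see Kac and Raina [7]), with indices adapted to Hankel matrices.

Let $\mathcal F$ be the real inner product space with an orthonormal basis indexed by pairs $(A,B)$ of subsets of $\mathbb Z$, each differing from $\mathbb Z_{<0}$ in finitely many elements. The operator $\psi_i$ inserts $i$ into $A$, up to a sign, and gives zero if $i\in A$. The operator $\chi_j$ does the same for $B$. Their adjoints $\psi_i^*,\chi_j^*$ remove elements. With the usual choice of signs, any two of these operators anticommute, except that
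$$\psi_i\psi_i^*+\psi_i^*\psi_i=\chi_j\chi_j^*+\chi_j^*\chi_j=1 .$$
Let $\omega_0$ be the basis vector indexed by $(\mathbb Z_{<0},\mathbb Z_{<0})$, and set $\omega_{j+1}=\psi_j\chi_j\omega_j$.

For integers $k$ and $r\neq0$ define
$$E_k=\sum_{i+j=k}\psi_i\chi_j,\qquad F_k=E_k^*,\qquad J_r=\sum_i\left(\psi_{i+r}\psi_i^*+\chi_{i+r}\chi_i^*\right).$$
Only finitely many summands act non-trivially on any given vector. Let $J_0$ multiply a basis vector by the number of non-negative integers present in $A$ and $B$, minus the number of negative integers missing from them. Then $J_r^*=J_{-r}$ for all $r$.

We work in $\mathcal F^{\otimes\ell}$, where each of $E_k,F_k,J_r$ acts as the sum of its actions on the $\ell$ factors. Put $\Omega_j=\omega_j^{\otimes\ell}$. The definitions give
$$
\begin{aligned}
E_k\Omega_j&=0\quad(k\le 2j-1), &\qquad F_k\Omega_j&=0\quad(k\ge2j-1),\\
J_r\Omega_j&=0\quad(r<0), & J_0\Omega_j&=2\ell j\,\Omega_j .
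\end{aligned}\tag{2}
$$

**Lemma 6.** *The $E_k$ commute with each other, as do the $F_k$, and each $[J_r,J_{r'}]$ is a scalar which vanishes unless $r+r'=0$. Furthermore,*
$$[J_r,E_k]=2E_{k+r},\qquad[J_r,F_k]=-2F_{k-r},\qquad[E_k,F_{m}]=J_{k-m}-\ell(k+1)\delta_{k,m}. \tag{3}$$

*Proof.* It is enough to treat $\ell=1$. The products $\psi_i\chi_j$ commute with each other. For every $r$ we have $[J_r,\psi_i]=\psi_{i+r}$ and $[J_r,\chi_j]=\chi_{j+r}$. This gives the first relation in (3), and taking adjoints gives the second.

The anticommutation relations imply
$$[\psi_i\chi_j,F_m]=\psi_i\psi^*_{m-j}-\chi^*_{m-i}\chi_j .$$
When $k\ne m$, summing over $i+j=k$ gives $J_{k-m}$. When $k=m$, the sum multiplies the basis vector $(A,B)$ by
$$\sum_i\left(\mathbf 1_{i\in A}-\mathbf 1_{k-i\notin B}\right).$$
This equals $-(k+1)$ on $\omega_0$ and increases by one with each insertion, so the operator is $J_0-(k+1)$.

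Finally, $J_{r'}$ differs from $[E_{r'},F_0]$ by a scalar. The Jacobi identity then yields
$$[J_r,J_{r'}]=2[E_{r+r'},F_0]-2[E_{r'},F_{-r}]=2r'\delta_{r+r',0}. \qquad ∎$$

For any finite multiset $\kappa=\{k_1,\dots,k_N\}$ of integers, let
$$v(\kappa)=E_{k_1}\cdots E_{k_N}\Omega_0 .$$
By (2), this vector is zero if $\kappa$ has a negative entry. The span of the vectors $v(\kappa)$ is the *principal subspace* of Feigin and Stoyanovsky [5].

**Lemma 7.** *The inner product $\langle\Omega_b,v(\kappa)\rangle$ is non-zero if and only if $\kappa$ has non-negative entries and $x_\kappa$ is a term of $H_b^\ell$.*

*Proof.* Consider the formal series $G=\exp\left(\sum_{k\ge0}x_kE_k\right)$. To pass from $\omega_0$ to $\omega_b$, each of $0,\dots,b-1$ must be inserted once into each set. The component of $G\omega_0$ along $\omega_b$ is therefore
$$\sum_{\sigma\in S_b}\ \prod_{i=0}^{b-1}\left(x_{i+\sigma(i)}\psi_i\chi_{\sigma(i)}\right)\omega_0=H_b\,\omega_b .$$
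Since $G\Omega_0=(G\omega_0)^{\otimes \ell}$, we get $\langle\Omega_b,G\Omega_0\rangle=H_b^\ell$. The coefficient of $x_\kappa$ on the left is $\langle\Omega_b,v(\kappa)\rangle$ divided by the factorials of the multiplicities in $\kappa$. ∎

## 4 Ballot Monomials Lie Close to Terms

We first illustrate the argument in a small case.

**Example 8.** Take $\ell=1$ and $b=2$, so that $H_2=x_0x_2-x_1^2$. The ballot multiset $\{1,2\}$ has excess one. Relations (2) and (3) give
$$J_{-1}E_1E_2\Omega_0=2E_0E_2\Omega_0+2E_1^2\Omega_0=-2\Omega_2 .$$
Knowing only that this vector has a non-zero component along $\Omega_2$, we can conclude that $x_0x_2$ or $x_1^2$ is a term. Each is at distance one from $x_1x_2$.

We now prove Proposition 5. Fix a ballot multiset $\kappa$, and write $D=D(\kappa)$ and $c=2b-1$.

### Step 1: Show that $v(\kappa)$ is Non-Zero

This is the classical argument for injectivity of an $\mathfrak{sl}_2$ raising operator, familiar in combinatorics from work of Proctor [13]. Here a different copy of $\mathfrak{sl}_2$ is used for each index.

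Let $v_0=\Omega_0$ and $v_j=E_{k_j}v_{j-1}$. Then $J_0v_{j-1}=2(j-1)v_{j-1}$, so (3) implies
$$\|v_j\|^2=\langle v_{j-1},F_{k_j}E_{k_j}v_{j-1}\rangle=\|F_{k_j}v_{j-1}\|^2+\big(\ell(k_j+1)-2(j-1)\big)\|v_{j-1}\|^2 .$$
By (1) and induction, every $v_j$ is non-zero. In particular, $v(\kappa)\ne0$.

### Step 2: Express $v(\kappa)$ in Terms of $\Omega_b$

Define the *energy* of a basis vector $(A,B)$ to be
$$\sum_{i\in A\,\triangle\,\mathbb Z_{<b}}\left|i-b+\tfrac12\right|+\sum_{j\in B\,\triangle\,\mathbb Z_{<b}}\left|j-b+\tfrac12\right| ,$$
and extend it additively to tensor products. Inserting an element $i$ changes the energy by $i-b+\frac12$. Thus $E_k$, $F_k$ and $J_r$ change it by $k-c$, $c-k$ and $r$, respectively. The vector $\Omega_b$ has energy zero and $\Omega_0$ has energy $\ell b^2$, so $v(\kappa)$ has energy
$$\ell b^2+\sum_jk_j-c\ell b=D .$$

For $r\ge1$ set
$$X_r=E_{c+r},\qquad Y_r=F_{c-r},\qquad Z_r=J_r .$$
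Each of these raises energy by $r$, and by Lemma 6 they span a Lie algebra $\mathfrak n$. A *word* is a product of these operators. Its *length* is the number of factors and its *weight* is the sum of their subscripts $r$.

**Lemma 9.** *The vector $v(\kappa)$ is a linear combination of vectors $W\Omega_b$, where $W$ is a word of weight $D$.*

*Proof.* We have $F_{2j}\omega_{j+1}=\omega_j$ and $F_{2j}\omega_j=0$, so $F_{2j}^\ell\Omega_{j+1}=\ell!\,\Omega_j$. Hence $\Omega_0$, and with it $v(\kappa)$, is obtained from $\Omega_b$ by applying a polynomial in the operators $E_k,F_k,J_r$.

By Lemma 6, these operators and the identity span a Lie algebra. We can therefore reorder every product so that the factors $X_r,Y_r,Z_r$ stand on the left. The remaining factors are $E_k$ with $k\le c$, $F_k$ with $k\ge c$, and $J_r$ with $r\le0$. By (2), all of them act on $\Omega_b$ as scalars. Taking the component of energy $D$ finishes the proof. ∎

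### Step 3: Shorten the Words

A word of weight $D$ can have length $D$. We show that length $O(\sqrt D)$ is enough, using a result of Levi [9] whose short proof we include.

**Lemma 10 (Levi).** *Let $I\subset\mathbb R[y_1,y_2,\dots]$ be the ideal generated by the coefficients of $\left(\sum_{r\ge1}y_rz^r\right)^{\ell+1}$. If $r_1+\cdots+r_s<s^2/\ell$ then $y_{r_1}\cdots y_{r_s}\in I$.*

*Proof.* Fix the degree $s$ and the index sum, and suppose that some monomial with these parameters lies outside $I$. Choose one, with $r_1\le\cdots\le r_s$, for which $\sum r_j^2$ is largest.

Suppose $r_{j+\ell}\le r_j+1$ for some $j$. Then $r_j,\dots,r_{j+\ell}$ is the unique multiset of $\ell+1$ integers which minimizes the sum of squares among those with its sum. The corresponding monomial has positive coefficient in a generator of $I$. Modulo $I$, our chosen monomial is thus a combination of monomials with a larger sum of squares. These all lie in $I$, which is a contradiction.

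It follows that $r_{j+\ell}\ge r_j+2$ throughout, so $r_j\ge2\lceil j/\ell\rceil-1$. Writing $s=q\ell+\rho$ with $0\le\rho<\ell$, we obtain
$$r_1+\cdots+r_s\ge\ell q^2+\rho(2q+1)\ge s^2/\ell. \qquad ∎$$

The next proof starts from a relation due to Lepowsky and Primc [8]. The idea of using its $\mathfrak{sl}_2$-orbit in the filtration by word length comes from E. Feigin [6].

**Lemma 11.** *In Lemma 9, one can use only words of length at most $\sqrt{3\ell D}$.*

*Proof.* Let $X(z)=\sum_{r\ge1}X_rz^r$. On a single tensor factor,
$$X(z)^2\omega_b=\sum_{i,j,i',j'\ge b}z^{i+j+i'+j'-2c}\,\psi_i\chi_j\psi_{i'}\chi_{j'}\,\omega_b=0,$$
because exchanging $i$ and $i'$ changes the sign of a summand. When $X(z)$ is applied $\ell+1$ times to $\Omega_b$, some tensor factor receives it twice. Hence $X(z)^{\ell+1}\Omega_b=0$.

By (3), the derivation $\partial=[F_c,\,\cdot\,]$ satisfies
$$\partial X_r=-Z_r,\qquad\partial Z_r=2Y_r,\qquad\partial Y_r=0 .$$
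It is thus nilpotent on each word, and $\exp(t\partial)$ is multiplicative on words. Since $F_c\Omega_b=0$, the set of operators annihilating $\Omega_b$ is preserved by $\partial$. Setting
$$U_r^{(t)}=\exp(t\partial)X_r=X_r-tZ_r-t^2Y_r,$$
we obtain, for every real $t$,
$$\Big(\sum_{r\ge1}U^{(t)}_rz^r\Big)^{\ell+1}\Omega_b=0. \tag{4}$$

Let $M_s$ be the span of the vectors $W\Omega_b$ with $W$ of length at most $s$, and put $M_{-1}=0$. Let $S$ be the commutative polynomial ring in the symbols $X_r,Y_r,Z_r$. Because $\mathfrak n$ is a Lie algebra, reordering a word $W$ of length $s$ changes $W\Omega_b$ by an element of $M_{s-1}$. We therefore have a linear map from the degree $s$ part of $S$ onto $M_s/M_{s-1}$. As $\mathfrak nM_{s-1}\subset M_s$, the sum of the kernels of these maps is an ideal $\mathfrak a$ of $S$.

For each $r$, the three elements $U_r^{(-1)},U_r^{(0)},U_r^{(1)}$ form a basis for the span of $X_r,Y_r,Z_r$. We may thus take them as the variables of $S$. By (4), the ideal $\mathfrak a$ contains the ideal of Lemma 10 for each of these three families of variables.

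Consider a monomial outside $\mathfrak a$, with degrees $s_{-1},s_0,s_1$ in the three families and total degree $s$. By Lemma 10 its weight is at least
$$\frac{s_{-1}^2+s_0^2+s_1^2}{\ell}\ge\frac{s^2}{3\ell}.$$
So every element of $S$ of weight $D$ and degree $s>\sqrt{3\ell D}$ lies in $\mathfrak a$.

If $W$ is a word of this weight and length, it follows that $W\Omega_b\in M_{s-1}$. Taking components of energy $D$ expresses $W\Omega_b$ through shorter words of weight $D$. Repeating this reduction proves the lemma. ∎

### Step 4: Extract a Term

We know that $\langle v(\kappa),v(\kappa)\rangle>0$. By Lemma 11 there is thus a word $W$, of length $s\le\sqrt{3\ell D}$, with
$$\langle\Omega_b,W^*v(\kappa)\rangle=\langle W\Omega_b,v(\kappa)\rangle\ne0. \tag{5}$$
The factors of $W^*$ have the form $E_k$ with $k\le2b-2$, or $J_{-r}$ with $r\ge1$, or $F_k$ with $k\ge2b$.

Let $\mu=\{m_1,\dots,m_p\}$ be any multiset of integers which are at most $2b$. We commute each type of factor to the right using (3), and then apply (2) with $j=0$. This gives
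$$
\begin{aligned}
E_k\,v(\mu)&=v(\mu\cup\{k\}),\\
J_{-r}\,v(\mu)&=2\sum_i v\big((\mu\setminus\{m_i\})\cup\{m_i-r\}\big),\\
F_k\,v(\mu)&=\ell(k+1)\sum_{i:\,m_i=k}v(\mu\setminus\{m_i\})-2\sum_{i<j}v\big((\mu\setminus\{m_i,m_j\})\cup\{m_i+m_j-k\}\big).
\end{aligned}
$$
In the last line we used $m_i\le 2b\le k$, which ensures that $J_{m_i-k}\Omega_0=0$. Every multiset on the right again has entries at most $2b$, so these rules can be iterated.

Suppose $W^*$ has $s_E$, $s_J$ and $s_F$ factors of the three types. Then $W^*v(\kappa)$ is a combination of vectors $v(\kappa')$, where each $\kappa'$ has $\ell b+s_E-s_F$ entries and retains all but at most $s_J+2s_F$ entries of $\kappa$.

By (5) and Lemma 7, one of the monomials $x_{\kappa'}$ is a term of $H_b^\ell$. Its degree is $\ell b$, so $s_E=s_F$. Its distance from $x_\kappa$ is therefore at most
$$s_J+2s_F=s\le\sqrt{3\ell D}.$$
This proves Proposition 5. ∎

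## 5 Lattice Path Enumeration

It remains to construct many ballot multisets of small excess. We need a standard maximal inequality, which we derive from the martingale used by Serfling [15].

**Lemma 12.** *Arrange $M\ge2$ real numbers, with sum zero and mean square $\sigma^2$, in uniformly random order. Their partial sums $S_0,\dots,S_M$ satisfy, for every $\lambda>0$,*
$$\mathbb P\left(\max_t|S_t|\ge\lambda\right)\le4\sigma^2M/\lambda^2 .$$

*Proof.* Let $T=\lfloor M/2\rfloor$. Given the first $t$ numbers, the next has mean $-S_t/(M-t)$. Thus $S_t/(M-t)$ is a martingale for $0\le t\le T$. Distinct steps have covariance $-\sigma^2/(M-1)$, so $\mathbb E S_T^2\le T\sigma^2$. Doob's inequality gives
$$\mathbb P\Big(\max_{t\le T}|S_t|\ge\lambda\Big)\le\frac{M^2}{\lambda^2}\cdot\frac{T\sigma^2}{(M-T)^2}\le\frac{2\sigma^2M}{\lambda^2}.$$
Reversing the order gives the same bound for $t\ge M-T$. ∎

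### 5.1 Exponential Growth

*Proof of Theorem 3.* A *bridge of size $m$* is a path starting at height zero with $2m$ up steps $+\ell$ and $\ell m$ down steps $-2$. It is an *excursion* if it never goes below zero.

Put $M=(\ell+2)m$. The quantity $\binom{M}{2m}\gamma_\ell^{-m}$ is the largest probability in the binomial distribution with parameters $M$ and $2/(\ell+2)$. The number of bridges therefore satisfies
$$\frac{\gamma_\ell^{\,m}}{M+1}\le\binom M{2m}\le\gamma_\ell^{\,m}. \tag{6}$$
There are at most $\binom{(\ell+2)b}{2b}$ monomials of degree $\ell b$ in $x_0,\dots,x_{2b-2}$, so (6) gives the upper bound in the theorem.

For the lower bound, consider an excursion of size $b$ and height at most $\Lambda$. Let $k_j$ be the number of up steps before its $j$th down step. These numbers determine the excursion, and they satisfy
$$0\le\ell k_j-2j\le\Lambda .$$
They thus form a ballot multiset $\kappa$. Summing the upper bounds over $j=1,\dots,\ell b$ gives
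$$D(\kappa)\le b(\ell b+1+\Lambda)-\ell b(b-1)=b(\ell+1+\Lambda). \tag{7}$$

We build such excursions from short pieces. Take $m=\lceil b^{2/5}\rceil$ and $\Lambda=8\sqrt{\ell M}$. The steps of a bridge have mean square $2\ell$, so by Lemma 12 at least half of the bridges of size $m$ stay within $\Lambda/2$ of zero.

As in the cycle lemma [4], rotating such a bridge to start at a minimum gives an excursion, whose height is at most $\Lambda$. At most $M$ bridges give the same excursion. By (6), there are at least
$$\frac{\gamma_\ell^{\,m}}{2M(M+1)}$$
excursions of size $m$ and height at most $\Lambda$.

Concatenate $q=\lfloor b/m\rfloor$ of them. Complete the path with $b-qm$ copies of the excursion which has two up steps followed by $\ell$ down steps, whose height is $2\ell\le\Lambda$. Since $q\le b^{3/5}$, the number of distinct ballot multisets obtained is at least
$$\gamma_\ell^{\,b-m}\big(2M(M+1)\big)^{-q}=\gamma_\ell^{\,b}\exp\left(-O(b^{3/5}\log b)\right).$$
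By (7), each has excess $O(b^{6/5})$. Here and below the implied constants depend only on $\ell$.

Proposition 5 places each corresponding monomial within distance $s=O(b^{3/5})$ of a term of $H_b^\ell$, where we take $s$ to be an integer. The number of monomials in $x_0,\dots,x_{2b}$ within distance $s$ of any one term is at most
$$\big(\ell b(2b+1)\big)^s=\exp\left(O(b^{3/5}\log b)\right).$$
Dividing the two estimates gives the lower bound. ∎

*Proof of Theorem 1.* The upper bound was given in the introduction. Lemma 4 implies $f(n)\ge\tau(H_b^2)$ with $b=\lfloor n/2\rfloor$. Since $\gamma_2^{\,b}\ge4^{n-1}$, the lower bound for $n\ge4$ follows from Theorem 3. Enlarging $C$ covers $n=2,3$. ∎

### 5.2 Typical Monomials

*Proof of Theorem 2.* Let $b=\lfloor n/2\rfloor$. The statement is trivial when $w=n$, so we may assume $w\le2b$.

Write a monomial of degree $n$ as $\prod_ja_{n-1-k_j}$, with $0\le k_1\le\cdots\le k_n\le n-1$. Encode it by the path with $n$ steps $+1$ and $n$ steps $-1$ whose $j$th down step is preceded by $k_j$ up steps. This is a bijection onto the paths ending in an up step, which make up half of all such paths. By Lemma 12, all but a proportion $16n/w^2$ of the monomials satisfy $|k_j-j|<w$ for every $j$.

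For such a monomial, define
$$k'_j=\begin{cases}k_{j+w}&\text{if }1\le j\le2b-w,\\ 2b&\text{if }2b-w<j\le2b.\end{cases}$$
This sequence is non-decreasing, has entries at most $2b$, and satisfies $j\le k'_j\le j+2w$. It is therefore a ballot multiset for $\ell=2$, with excess at most $b(3+4w)\le7nw/2$.

By Proposition 5, some term of $H_b^2$ retains all but $\sqrt{21nw}$ of its entries. Lemma 4 then gives a term of $T_n$ which shares at least $2b-w-\sqrt{21nw}$ factors with the original monomial. The distance between them is at most
$$1+w+\sqrt{21nw}\le7\sqrt{nw}. \qquad ∎$$

**Example 13 (Displacements of permutations).** The terms of the permanent of $(a_{|i-j|})$ record the distinct multisets $\{|i-\sigma(i)|:0\le i<n\}$ as $\sigma$ ranges over all permutations. Every term of $T_n$ occurs among them, and there are fewer than $4^n$ in total. The number of these multisets therefore also satisfies the bounds of Theorem 1.

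## 6 Conclusion

Neither the scarcity of large indices nor cancellation changes the exponential growth of the number of terms in the symmetric Toeplitz determinant. Two questions remain open.

**Sub-exponential behaviour.** The exponent $3/5$ balances two losses: confining a path to a strip, and passing from a ballot monomial to a nearby term. We see no reason for it to be optimal, and it is natural to ask whether $4^n/f(n)$ is bounded by a polynomial. Our argument cannot show this, because Proposition 5 does not identify which nearby monomials are terms.

**Resultants and discriminants.** The same counting problem can be posed for the Sylvester resultant and the discriminant of generic polynomials. The main obstacle is Step 1, for which we know no analogue covering typical monomials.
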